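\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fh{\mathfrak{h}}
\newcommand\ten{\otimes_{\ZZ_p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\title{$\QQ_p$-homotopy types via bounded forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

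\begin{abstract}
Hu and Wang proved that the minimal model of the rectified $p$-adic cochain algebra of a nilpotent $p$-complete finite type space determines its $\QQ_p$-homotopy groups and their Whitehead products. They also identified the dual of the $1$-minimal model with the Mal'cev Lie algebra whenever the fundamental group is a topologically finitely generated pro-$p$ group.

We give short proofs of both theorems, using polynomial forms with $p$-adically bounded coefficients in place of the rectified algebra. The step on fibrations becomes a Mayer--Vietoris argument, and the theorem on fundamental groups follows from Stokes' formula on a triangle.
\end{abstract}

\maketitle

\section*{Introduction}

Sullivan (\cite{Sullivan}) showed how to read the rational homotopy groups of a nilpotent finite type space from its polynomial differential forms. Much of the simplicity of his theory comes from the forms themselves, which can be restricted to subcomplexes and integrated over simplices.

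Let $k$ be a field containing $\QQ_p$. For a $p$-complete space $X$, Sullivan's forms compute $H^*(X;k)$, which is usually far larger than the ring of interest, $H^*(X;\ZZ_p)\ten k$. Hu and Wang (\cite{HW}) therefore work with a commutative algebra $C^*(X;\ZZ_p)\ten k$ obtained by rectifying the $E_\infty$-algebra of cochains, and they prove the analogues of Sullivan's theorems for it. The rectification is an abstract construction, and their proofs have to reach it indirectly.

\begin{question}
Can the theorems of Hu and Wang be proved by direct calculation with forms on $X$?
\end{question}

We show that they can. Apart from definitions, we use nothing from \cite{HW} or its companion \cite{HW2}.

\subsubsection*{\underline{Bounded forms}}\,

Call a polynomial form on $X$ \textit{bounded} if, for each $m$, its values on the $m$-simplices lie in one finitely generated $\ZZ_p$-module. The bounded forms make up a commutative differential graded algebra $A(X)$, and it is naturally quasi-isomorphic to $C^*(X;\ZZ_p)\ten k$ (Proposition \ref{Prop: de Rham}).

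This algebra is not a new construction. It is the Thom--Sullivan algebra (\cite{HS}) of the cosimplicial algebra $\ZZ_p^{X_\bullet}\ten k$, described simplex by simplex. Commutative models of $\ell$-adic cochains go back to Deligne (\cite[Section 5]{Deligne}) and are used by Pridham (\cite{Pridham}). Brown and Szczarba (\cite{BS}) developed a real counterpart with continuous forms. The description by boundedness is useful here because every multilinear operation, and hence the holonomy of a nilpotent connection, visibly preserves it.

\subsubsection*{\underline{Homotopy groups and Whitehead products}}\,

The main theorem of \cite{HW} is its Theorem 1.5. In degrees at least $2$ it says the following; the complete statement is Theorem \ref{Thm: main}.

\begin{theorem}[Hu--Wang; Theorem \ref{Thm: main}]
Suppose that $X$ is nilpotent $p$-complete finite type, and that $M$ is a minimal model of $C^*(X;\ZZ_p)\ten k$. For $n\geq 2$, the indecomposables $I^n(M)$ are naturally dual to $\pi_n(X)\ten k$. Under this duality, the quadratic part of the differential corresponds to the Whitehead product.
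\end{theorem}

As in \cite{Sullivan} and \cite{HW}, we climb a Postnikov tower, and we reduce Whitehead products to a wedge of two spheres. The substance lies in the Hirsch lemma, which models one stage of the tower. In \cite[Lemmas 1.7--1.12]{HW} it is obtained by comparing three spectral sequences across the rectification, with chain homotopies constructed to match their filtrations. With bounded forms, the comparison map restricts to every space over the base, and the lemma follows from the usual cell-by-cell comparison of two cohomology theories (Lemma \ref{Lem: Hirsch}). The rational Hirsch lemma can be found in \cite{GrM}.

Before \cite{HW}, Pridham (\cite[Section 3]{Pridham}) had compared profinite homotopy groups with those of his pro-algebraic homotopy types. His result also covers certain non-nilpotent spaces, and rests on the theory of relative Mal'cev completion of simplicial groupoids.

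\subsubsection*{\underline{Fundamental groups}}\,

The part of the main theorem concerning $\pi_1$ is a special case of the following result, which is \cite[Theorem 1.24(1)]{HW}.

\begin{theorem}[Hu--Wang; Theorem \ref{Thm: Malcev}]
Suppose that $X$ is connected and that $\pi_1(X)$ is a topologically finitely generated pro-$p$ group. Let $k$ be a Hausdorff topological field extending $\QQ_p$. Then the Lie algebra dual to a $1$-minimal model of $C^*(X;\ZZ_p)\ten k$ is naturally isomorphic to $\Lie(\pi_1(X)\widehat{\otimes}k)$.
\end{theorem}

Hu and Wang first treat nilpotent groups and then pass to the limit. They use Mal'cev bases, formal group laws, the Lyndon--Hochschild--Serre spectral sequence, a comparison of continuous with discrete group cohomology, and the structure theory of \cite{HW2}. None of these is needed below. We show that holonomy is a bijection from flat nilpotent connections on the $1$-minimal model to bounded unipotent representations of $\pi_1(X)$, for every connected $X$ (Proposition \ref{Prop: holonomy}). For the groups in the theorem, bounded means continuous. The two Lie algebras therefore represent the same functor.

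The link between flat connections and Mal'cev completion is due to Chen (\cite{Chen}) and Sullivan (\cite{Sullivan}). Our induction on central extensions follows the pattern of Goldman and Millson (\cite{GoM}); see also \cite{DP} for discrete groups.

\subsubsection*{\underline{Organization of the paper}}\,

Section \ref{Section: forms} introduces bounded forms and proves the Hirsch lemma. Section \ref{Section: homotopy} proves the two theorems. The appendices state the classical results that we quote. We do not revisit the pro-space variants or the applications in \cite{HW}.

\tableofcontents

\subsection*{Terminology and Notation}

\begin{itemize}[leftmargin=0.25in]
\item The field $k$ contains $\QQ_p$, and unadorned tensor products are over $k$. It is a \textit{Hausdorff topological field extending $\QQ_p$} if it has a Hausdorff field topology inducing the $p$-adic topology on $\QQ_p$.
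\item Spaces are simplicial sets, and \textit{reduced} means having one vertex. A pointed connected CW complex is replaced by the reduced Kan complex of singular simplices whose vertices are all at the base point.
\item $S^*(X;R)$ denotes normalized cochains, and $H^*_b(X):=H^*(X;\ZZ_p)\ten k$.
\item $\Omega_m$ is the commutative differential graded algebra (CDGA) of polynomial forms over $k$ on $\Delta^m$. Our conventions on CDGAs are in Appendix \ref{App: CDGA}.
\item $\Gamma^*$ is the lower central series of a group or Lie algebra, and $\gr=\bigoplus_s\Gamma^s/\Gamma^{s+1}$.
\item A connected nilpotent space is \textit{nilpotent $p$-complete finite type} if $\pi_1$ is a topologically finitely generated pro-$p$ group and each higher $\pi_n$ is a finitely generated $\ZZ_p$-module.
\item For a topological group $\pi$ and a topological field $k$, the \textit{continuous Mal'cev completion} $\pi\widehat{\otimes}k$ is the pro-unipotent group representing $U\mapsto\Hom_{\mathrm{cont}}(\pi,U(k))$.
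\end{itemize}

\section{Bounded Forms}\label{Section: forms}

This section establishes the two properties of $A(X)$ that we need: it models the $p$-adic cochains of $X$, and it turns suitable fibrations into elementary extensions.

\subsection{The Bounded de Rham Algebra}\,

A subset of a $k$-vector space $V$ is \textbf{bounded} if it lies in a finitely generated $\ZZ_p$-submodule. Such submodules are free, and $V$ is their filtered union. Hence the functions with bounded image from a set $J$ to $V$ form the space $\ZZ_p^J\ten V$. Finite sums and multilinear maps take bounded sets to bounded sets.

\begin{definition}
For a simplicial $k$-vector space $D$ and a space $X$, let $D(X)$ consist of the simplicial maps $X\to D$ under which each $X_m$ has bounded image. The CDGA of \textbf{bounded forms} is $A(X):=\bigoplus_i\Omega^i(X)$.
\end{definition}

Thus $A(X)$ is a subalgebra of Sullivan's algebra of forms over $k$, and the two agree when $X$ is finite. A base point gives $A(X)$ an augmentation.

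\begin{proposition}\label{Prop: de Rham}
The following hold naturally in $X$.
\begin{enumerate}[leftmargin=0.25in]
\item Integration is a chain homotopy equivalence $\int:A(X)\to S^*(X;\ZZ_p)\ten k$, and it induces an isomorphism of algebras $H^*(A(X))\cong H^*_b(X)$.
\item $A(X)$ and $S^*(X;\ZZ_p)\ten k$ are joined by a zig-zag of quasi-isomorphisms of $E_\infty$-algebras.
\item If $X_0\subset X_1$, then $A(X_1)\to A(X_0)$ is onto. For a pushout $X=X_1\cup_{X_0}X_2$, the sequence $0\to A(X)\to A(X_1)\oplus A(X_2)\to A(X_0)\to0$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cS^j$ be the simplicial vector space $m\mapsto S^j(\Delta^m;k)$. For a vector space $V$ we have $(\cS^j\otimes V)(X)=S^j(X;\ZZ_p)\ten V$. Under the Dold--Kan correspondence, $\cS^j\otimes V$ is the complex $V\xrightarrow{=}V$ in degrees $j+1$ and $j$, which is an injective object. Every acyclic complex is a product of complexes of this form. So a contractible simplicial vector space $D$ is a product $\prod_j\cS^j\otimes V_j$, with finitely many nonzero factors in each simplicial degree. In particular $D$ is injective, and
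\begin{equation}\label{Eq: product}
D(X)\cong\prod_j S^j(X;\ZZ_p)\ten V_j .
\end{equation}
Each $\Omega^i$ is contractible (\cite[Section 1]{BG}). Item (3) therefore follows from \eqref{Eq: product} and the same statement for cochains.

Each $\cS^j\otimes\Omega^i$ is contractible too, by the Eilenberg--Zilber theorem. The Poincar\'e lemma now shows that $\cS^*$, $\Omega^*$ and $\cS^*\otimes\Omega^*$ are injective resolutions of the constant simplicial vector space $k$. Maps between such resolutions that extend the identity of $k$ are homotopy equivalences, and are unique up to homotopy. This applies to $\int:\Omega^*\to\cS^*$ and to the two inclusions
\[
\cS^*\longrightarrow\cS^*\otimes\Omega^*\longleftarrow\Omega^* .
\]
The additive functor $D\mapsto D(X)$ preserves chain homotopies. Hence all three maps give homotopy equivalences on $X$, and $\int$ agrees with the zig-zag on cohomology.

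Finally, the natural $E_\infty$-structure on cochains makes $\cS^*$ a simplicial $E_\infty$-algebra. Tensoring with the commutative algebra $\Omega^*$ preserves this structure, and both inclusions respect it. The operations are multilinear, so they preserve boundedness. This proves items (1) and (2). (The zig-zag is the one used for rational forms in \cite[Section 10]{FHT}.)
\end{proof}

By item (2) and Theorem \ref{Fact: rectification}, $A(X)$ is naturally quasi-isomorphic to the CDGA $C^*(X;\ZZ_p)\ten k$ of \cite{HW}. Minimal CDGAs are cofibrant, so minimal and $1$-minimal models can be carried from one to the other. From now on we take them to be models of $A(X)$. Naturality always refers to pointed maps and based homotopies.

\subsection{Fibrations and Elementary Extensions}\,

Let $R\otimes\Lambda W$ be an elementary extension of a CDGA $R$, and let $D$ be a differential graded $R$-module. The complex $D\otimes\Lambda W=D\otimes_R(R\otimes\Lambda W)$ has an exhaustive increasing filtration by word length in $W$, whose quotients are the ordinary tensor products $D\otimes\Lambda^rW$. Consequently,
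\begin{equation}\label{Eq: word length}
H^{\leq m}(D)=0\quad\Longrightarrow\quad H^{\leq m}(D\otimes\Lambda W)=0 .
\end{equation}
Applying this to mapping cones shows that $-\otimes\Lambda W$ preserves quasi-isomorphisms.

\begin{lemma}[Hirsch lemma]\label{Lem: Hirsch}
Let $F\to E\xrightarrow{q}B$ be a Kan fibration, with $B$ reduced and each $H^j(F;\ZZ_p)$ finitely generated over $\ZZ_p$. Let $A(B)\otimes\Lambda W$ be an elementary extension, and let $\psi:A(B)\otimes\Lambda W\to A(E)$ be a morphism extending $q^*$. If the induced morphism $(\Lambda W,0)\to A(F)$ is a quasi-isomorphism, then so is $\psi$.
\end{lemma}

\begin{proof}
For a map $Y\to B$, put $E_Y=Y\times_BE$. Base change gives a morphism
\[
\psi_Y:A(Y)\otimes\Lambda W\longrightarrow A(E_Y),
\]
natural in $Y$. Call $Y$ \textit{good} if $\psi_Y$ is a quasi-isomorphism. A weak equivalence $Y'\to Y$ over $B$ induces quasi-isomorphisms on both sides, so $Y'$ is good if and only if $Y$ is.

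Every discrete space $J$ is good. Indeed, $A(J)=\ZZ_p^J\ten k$ and $E_J=J\times F$. By the hypothesis on the fiber, $\psi_J$ induces on cohomology the canonical map
\[
\ZZ_p^J\ten H^*(F;\ZZ_p)\ten k\longrightarrow H^*(F;\ZZ_p)^J\ten k .
\]
This is bijective because each $H^j(F;\ZZ_p)$ is finitely generated.

Every finite-dimensional $Y$ is good, by induction on its dimension $m$. For some set $J$, the space $Y$ is the pushout of
\[
J\times\Delta^m\supset J\times\partial\Delta^m\longrightarrow Y^{(m-1)} ,
\]
and $E_Y$ is the corresponding pushout. The first of these three spaces is weakly equivalent to $J$ over $B$, and the other two have smaller dimension. So all three are good. Proposition \ref{Prop: de Rham}(3) and the five lemma show that $Y$ is good.

It remains to pass from the skeleta $B^{(m)}$ to $B$. The inclusions $B^{(m)}\subset B$ and $E_{B^{(m)}}\subset E$ are bijective on simplices of dimension at most $m$. The kernels of the two restriction maps on forms therefore have no cohomology in degrees $\leq m$. By \eqref{Eq: word length}, $\psi_B$ and $\psi_{B^{(m)}}$ induce the same map on cohomology in degrees $<m$. Since $m$ is arbitrary, $B$ is good.
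\end{proof}

\section{Minimal Models and Homotopy Groups}\label{Section: homotopy}

We now state the main theorem in full. The higher homotopy groups and the fundamental group are treated in separate subsections, and the proof is assembled at the end of the section.

\begin{theorem}\label{Thm: main}
Suppose that $X$ is nilpotent $p$-complete finite type, with fundamental group $\pi$. Let $M$ be a minimal model of $C^*(X;\ZZ_p)\ten k$, and put $L(n)=I^n(M)^\vee$.
\begin{enumerate}[leftmargin=0.25in]
\item There are natural isomorphisms of finite-dimensional vector spaces
\[
\pi_n(X)\ten k\cong L(n)\quad(n\geq2),\qquad \gr\pi\ten k\cong\gr L(1).
\]
In particular, $I^n(M)$ pairs nondegenerately with $\pi_n(X)\ten k$. Any linear splitting of the filtration $\Gamma^*L(1)$ gives a nondegenerate pairing of $I^1(M)$ with $\gr\pi\ten k$.
\item In degrees $n\geq2$, these isomorphisms carry the Whitehead product to the bracket dual to the quadratic part of the differential. After a shift of degrees by $1$, they form an isomorphism of graded Lie algebras.
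\item If $k$ is a Hausdorff topological field extending $\QQ_p$, then there is a natural isomorphism of Lie algebras $L(1)\cong\Lie(\pi\widehat{\otimes}k)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{HW}, item (3) is stated for weakly cartesian pairs $\QQ_p\subset k$; that condition is automatic by Theorem \ref{Fact: TVS}. Also, the pairing of $I^1(M)$ with $\gr\pi\ten k$ is called natural there. This has to be understood on the associated graded space, as above. To see why, let $\pi=H\times\ZZ_p$, where $H$ is the Heisenberg group over $\ZZ_p$ with center generated by $z$. The automorphism $(h,a)\mapsto(hz^a,a)$ acts trivially on $\gr\pi$, but not on $L(1)\cong\Lie(\pi\widehat{\otimes}\QQ_p)$ for $k=\QQ_p$.
\end{remark}

\subsection{Higher Homotopy Groups}\,

For a pointed connected space $X$, write $I^*(X)$ for the indecomposables of a minimal model of $A(X)$. By Theorem \ref{Fact: minimal}, this is a contravariant functor on the pointed homotopy category, and the quadratic part $d_2$ of the differential is natural. Fix $n\geq2$. If $X$ is $(n-1)$-connected, then $I^n(X)=H^n_b(X)$. For $v\in I^n(X)$ and $\alpha\in\pi_n(X)$, define
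\[
\langle v,\alpha\rangle:=\alpha^*v\in I^n(S^n)=H^n_b(S^n)=k .
\]
When $X$ is $(n-1)$-connected, this is the value of a cohomology class on a Hurewicz image.

\begin{lemma}\label{Lem: linear}
If $\pi_n(X)$ is a finitely generated $\ZZ_p$-module, then the pairing defines a natural map $h_X:I^n(X)\to\Hom_{\ZZ_p}(\pi_n(X),k)$. It is bijective if $X$ is $(n-1)$-connected.
\end{lemma}

\begin{proof}
Let $Y$ be a wedge of $n$-spheres, one for each element of $\pi_n(X)$, and let $f:Y\to X$ be the evident map. Then $\langle v,f_*\beta\rangle$ is the value of $f^*v\in H^n(Y;\ZZ_p)\ten k$ on the Hurewicz image of $\beta$. Since $f_*$ is onto, $\langle v,-\rangle$ is additive and has bounded image. An additive map between finitely generated $\ZZ_p$-modules respects the $p$-adic filtrations, so it is $\ZZ_p$-linear. The last assertion is the Hurewicz theorem.
\end{proof}

\begin{proposition}\label{Prop: tower}
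If $X$ is nilpotent $p$-complete finite type, then $h_X$ is bijective for all $n\geq2$, and $\dim I^1(X)=\dim(\gr\pi_1(X)\ten k)$.
\end{proposition}

\begin{proof}
We may take $X=\varprojlim X_j$ as in Theorem \ref{Fact: Postnikov}, where $X_{j+1}\to X_j$ has fiber $K(G_j,n_j)$. Starting from $M_0=k$, we construct compatible minimal models $M_j\to A(X_j)$. Here $M_{j+1}$ will be an elementary extension of $M_j$ by $\Hom_{\ZZ_p}(G_j,k)$ in degree $n_j$. At the same time we show that $h_{X_j}$ is bijective in all degrees $\geq2$.

Write $F\to E\xrightarrow{q}B$ for one stage, with $F=K(G,n)$, and let $\phi:M\to A(B)$ be the model already constructed. Put $W=H^n_b(F)=\Hom_{\ZZ_p}(G,k)$ and choose a basis of it. For each basis element $w$ there are a form $u_w\in A^n(E)$ and a cocycle $y_w\in M^{n+1}$ with
\begin{equation}\label{Eq: transgression}
du_w=q^*\phi(y_w),\qquad [u_w|_F]=w .
\end{equation}
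To find them, consider the fibration $F\to P\to K(G,n+1)$ from which $q$ is pulled back. Take a closed form $z$ on $K(G,n+1)$ whose class has cohomology suspension $w$. Since $P$ is contractible, the pullback of $z$ has a primitive $u$, and $[u|_F]=w$ by the definition of the suspension. Pull $z$ and $u$ back to $B$ and $E$. As $\phi$ is a quasi-isomorphism, $z+de=\phi(y_w)$ for some cocycle $y_w$ and some $e\in A^n(B)$. Then $u_w=u+q^*e$ satisfies \eqref{Eq: transgression}, because $q^*e$ vanishes on $F$.

Let $M'=M\otimes\Lambda W$ with $dw=y_w$. It is minimal because $M$ is generated in degrees $\leq n$. Sending $w$ to $u_w$ defines
\[
M'\xrightarrow{\phi\otimes1}A(B)\otimes\Lambda W\xrightarrow{\psi}A(E).
\]
The first map is a quasi-isomorphism by \eqref{Eq: word length}. The second is one by Lemma \ref{Lem: Hirsch}, whose hypotheses hold by Theorem \ref{Fact: EM}. So $M'$ is a minimal model of $E$, and the maps $M\subset M'\to\Lambda W$ model $q$ and the inclusion of $F$.

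In degrees other than $n$, neither the indecomposables nor the homotopy groups have changed. If $n\geq2$, then $0\to G\to\pi_n(E)\to\pi_n(B)\to0$ is exact, and we have a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\arrow[r]&I^n(B)\arrow[r]\arrow[d,"h_B"]&I^n(E)\arrow[r]\arrow[d,"h_E"]&W\arrow[r]\arrow[d,"h_F"]&0\\
0\arrow[r]&\Hom_{\ZZ_p}(\pi_n(B),k)\arrow[r]&\Hom_{\ZZ_p}(\pi_n(E),k)\arrow[r]&\Hom_{\ZZ_p}(G,k)\arrow[r]&0.
\end{tikzcd}
\]
The outer maps are bijective, by induction and by Lemma \ref{Lem: linear}. Hence so is $h_E$.

In degrees $<n_j$, the algebra $\bigcup_iM_i$ agrees with $M_j$, and the simplices of $X$ are those of $X_j$. Since $n_j\to\infty$, the union is a minimal model of $X$, and $h_X$ is bijective. The generators of degree $1$ are dual to the spaces $G_j\ten k$ with $n_j=1$, whose sum is $\gr\pi_1(X)\ten k$.
\end{proof}

\subsection{Holonomy and Fundamental Groups}\,

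In this subsection $X$ is any reduced Kan complex, $\pi=\pi_1(X)$, and $\phi:N\to A(X)$ is a $1$-minimal model. Let $L=(N^1)^\vee$ be the dual pro-nilpotent Lie algebra. Our aim is the following.

\begin{theorem}\label{Thm: Malcev}
If $\pi$ is a topologically finitely generated pro-$p$ group and $k$ is a Hausdorff topological field extending $\QQ_p$, then there is a natural isomorphism $L\cong\Lie(\pi\widehat{\otimes}k)$.
\end{theorem}

Let $\fu$ be a finite-dimensional nilpotent Lie algebra over $k$, and let $U=\exp\fu$. For calculations we realize $\fu$ by strictly upper triangular matrices. For a CDGA $R$, the \textbf{curvature} of $\omega\in R^1\otimes\fu$ is $\kappa(\omega)=d\omega+\frac12[\omega,\omega]$, and $\omega$ is \textbf{flat} if $\kappa(\omega)=0$. If $\eta$ has values in the center of $\fu$, then $\kappa(\omega+\eta)=\kappa(\omega)+d\eta$. By the definition of the bracket on $L$, the flat elements of $N^1\otimes\fu$ are exactly the continuous Lie homomorphisms $L\to\fu$.

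\begin{lemma}\label{Lem: transport}
There is a holonomy map $T:\Omega^1_1\otimes\fu\to U(k)$, natural in $\fu$, such that:
\begin{enumerate}[leftmargin=0.25in]
\item $T(0)=1$, and $T(\omega+\eta)=T(\omega)\exp\int\eta$ whenever $\eta$ has central values;
\item if $\omega\in\Omega^1_2\otimes\fu$ is flat, its restrictions to the edges satisfy $T(\omega_{01})T(\omega_{12})=T(\omega_{02})$;
\item $\log T$ takes bounded sets to bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Every flat $\omega\in\Omega^1_m\otimes\fu$ equals $g^{-1}dg$ for a unique $g\in\exp(\Omega^0_m\otimes\fu)$ with value $1$ at the vertex $0$. For existence, solve the equation modulo the center by induction on $\dim\fu$, and lift the solution to some $g$. Then $\omega-g^{-1}dg$ is central and closed, so it equals $df$ for a central $f$ vanishing at the vertex $0$. Replace $g$ by $g\exp f$. For uniqueness, two solutions $g,g'$ satisfy $d(g'g^{-1})=0$.

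On $\Delta^1$ every $\omega$ is flat, and we let $T(\omega)$ be the value of $g$ at the vertex $1$. Item (1) is immediate. Item (2) holds because $T(\omega_{ij})=g(i)^{-1}g(j)$. For item (3), write $\omega=a(t)\,dt$. Then
\[
T(\omega)=\sum_{r\geq0}\ \int_{0\leq t_1\leq\dots\leq t_r\leq1}a(t_1)\cdots a(t_r)\,dt_1\cdots dt_r .
\]
This sum and the series for the logarithm are both finite, by nilpotence. So $\log T(\omega)$ is a finite sum of multilinear expressions in $\omega$.
\end{proof}

Call a homomorphism $\rho:\pi\to U(k)$ \textbf{bounded} if $\log\rho(\pi)$ is bounded in $\fu$. The group $\pi$ consists of the classes $[e]$ of edges of $X$, with a relation $[e_{01}][e_{12}]=[e_{02}]$ for each $2$-simplex. By Lemma \ref{Lem: transport}, a flat $\theta\in N^1\otimes\fu$ therefore gives a bounded homomorphism
\[
\rho_\theta:\pi\to U(k),\qquad\rho_\theta[e]=T(\phi(\theta)_e).
\]
This construction is natural in $\fu$ and in $(X,\phi)$. It is also unchanged by a based homotopy of $\phi$. Indeed, such a homotopy gives a flat form on $X\times\Delta^1$ that vanishes on $*\times\Delta^1$, and Lemma \ref{Lem: transport}(2) applies to the two triangles of each square $e\times\Delta^1$.

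\begin{proposition}\label{Prop: holonomy}
The map $\theta\mapsto\rho_\theta$ is a bijection from the flat elements of $N^1\otimes\fu$ to the bounded homomorphisms $\pi\to U(k)$.
\end{proposition}

\begin{proof}
We use induction on $\dim\fu$, the case $\fu=0$ being trivial. Let $\fz\subset\fu$ be a central line, which we identify with $k$, and let $\rho$ be a bounded homomorphism. By induction, exactly one flat $\bar\theta\in N^1\otimes(\fu/\fz)$ has holonomy $\rho$ modulo $\exp\fz$. We must show that exactly one lift of $\bar\theta$ is flat with holonomy $\rho$.

Choose any lift $\theta\in N^1\otimes\fu$, and put $\omega=\phi(\theta)$. It may fail in two ways. First, it has a curvature $\kappa=\kappa(\theta)\in N^2\otimes\fz$, which is closed since $d\kappa=[\kappa,\theta]=0$. Second, its holonomy differs from $\rho$ by the $\fz$-valued cochain $b$ defined by
\[
T(\omega_e)=\rho[e]\exp b(e).
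\]
This cochain is normalized. It is bounded by Lemma \ref{Lem: transport}(3) and the Baker--Campbell--Hausdorff formula. Thus $b\in S^1(X;\ZZ_p)\ten k$. The two errors are related by
\begin{equation}\label{Eq: Stokes}
\delta b=\int\phi(\kappa).
\end{equation}
To check this on a $2$-simplex $\sigma$, choose a $\fz$-valued form $\eta$ on $\Delta^2$ with $d\eta=\phi(\kappa)_\sigma$. Then $\omega_\sigma-\eta$ is flat, and its holonomy along an edge $e$ is $\rho[e]\exp(b(e)-\int_e\eta)$. Since $\rho$ is a homomorphism, Lemma \ref{Lem: transport}(2) gives $\delta b(\sigma)=\int_{\partial\sigma}\eta=\int_\sigma\phi(\kappa)$.

The lifts of $\bar\theta$ are the elements $\theta-\xi$ with $\xi\in N^1\otimes\fz$. Passing to such a lift replaces $(\kappa,b)$ by $(\kappa-d\xi,\ b-\int\phi(\xi))$. By \eqref{Eq: Stokes} and the injectivity of $H^2(N)\to H^2_b(X)$, we can arrange that $\kappa=0$. Then $b$ is a cocycle, and the remaining freedom is to choose a closed $\xi$. Since $N^0=k$ and $X$ is reduced, neither $N$ nor $S^*(X;\ZZ_p)\ten k$ has nonzero coboundaries in degree $1$. The bijectivity of $H^1(N)\to H^1_b(X)$ therefore says that exactly one closed $\xi$ has $\int\phi(\xi)=b$.
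\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Malcev}]
We first show that a homomorphism $\rho:\pi\to U(k)$ is bounded if and only if it is continuous. Since $\fu$ is nilpotent, any finite subset of it generates a finite-dimensional $\QQ_p$-Lie subalgebra $\fh$. By Theorem \ref{Fact: TVS}, $\fh$ is closed in $\fu$ and carries its usual $p$-adic topology. So $\exp\fh$ is a closed subgroup of $U(k)$.

If $\rho$ is bounded, then $\log\rho(\pi)$ lies in a compact subset of some such $\fh$. The closure of $\rho(\pi)$ is then compact and totally disconnected, hence profinite, and $\rho$ is continuous by Theorem \ref{Fact: pro-p}. Conversely, suppose that $\rho$ is continuous. As in the base change argument of \cite[Section 1]{HW2}, choose $\fh$ to contain $\log\rho(g)$ for $g$ in a finite set of topological generators. Then $\log\rho(\pi)$ is a compact subset of $\fh$, so it is bounded.

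Proposition \ref{Prop: holonomy} now gives a bijection
\[
\Hom_{\mathrm{cont}}(L,\fu)\cong\Hom_{\mathrm{cont}}(\pi,U(k)),
\]
natural in $\fu$ and in $X$. Every pro-unipotent group is an inverse limit of groups $\exp\fu$, and both sides commute with these limits. Thus $\exp L$ represents the functor that defines $\pi\widehat{\otimes}k$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}\,

The subalgebra of $M$ generated in degree $1$ is a $1$-minimal model, with dual Lie algebra $L=L(1)$.

\textbf{Item (1).} For $n\geq2$, dualize Proposition \ref{Prop: tower}. The same proposition shows that $L$ is finite-dimensional, of the same dimension as $\gr\pi\ten k$.

Let $\rho:\pi\to\exp L$ be the holonomy of the identity map of $L$. By the Baker--Campbell--Hausdorff formula, $\log\rho$ induces an additive map $\gr\pi\to\gr L$ that takes commutators to brackets. This map has bounded image, so it is $\ZZ_p$-linear. We obtain a natural map $\gr\pi\ten k\to\gr L$ whose image is a Lie subalgebra. A functional on $L/[L,L]$ that kills $\log\rho(\pi)$ has trivial holonomy, so it is zero by Proposition \ref{Prop: holonomy} with $\fu=k$. Hence the image contains $L/[L,L]$, which generates $\gr L$. The map is therefore onto, and it is bijective because the dimensions agree.

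\textbf{Item (2).} Let $\alpha\in\pi_m(X)$ and $\beta\in\pi_n(X)$ with $m,n\geq2$, and let $v\in I^{m+n-1}(X)$. In the notation of Theorem \ref{Fact: Whitehead}, we must show that
\[
\langle v,[\alpha,\beta]\rangle=\varepsilon_{m,n}\langle d_2v;\alpha,\beta\rangle .
\]
Both sides are natural in $X$. Pulling back along $\alpha\vee\beta$, we may replace $X$ by the finite complex $S^m\vee S^n$. There all forms are bounded, and the identity is Theorem \ref{Fact: Whitehead}.

\textbf{Item (3).} Apply Theorem \ref{Thm: Malcev}. \qed

\appendix

\section{Commutative Differential Graded Algebras}\label{App: CDGA}

We write $\Lambda W$ for the free graded commutative algebra on $W$. An \textbf{elementary extension} of a CDGA $R$ is a CDGA $R\otimes\Lambda W$ containing $R$, with $W$ in one positive degree and $dW\subset R$. A CDGA $M$ is \textbf{minimal} if it is built from $k$ by elementary extensions in nondecreasing order of degree. Its indecomposables are $I^*(M)=M^{>0}/(M^{>0})^2$. The differential induces zero on $I^*(M)$, and it induces a \textbf{quadratic part} $d_2:I^*(M)\to\Lambda^2I^*(M)$ that commutes with morphisms.

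A \textbf{minimal model} of $R$ is a quasi-isomorphism $M\to R$ with $M$ minimal. If $H^j(R)=0$ for $0<j<n$, where $n\geq2$, then $I^{<n}(M)=0$ and $I^n(M)=H^n(R)$.

A \textbf{$1$-minimal model} is a morphism $N\to R$ that is bijective on $H^1$ and injective on $H^2$, where $N$ is minimal and generated in degree $1$. The dual $L$ of $N^1$ has the bracket $v([x,y])=-(dv)(x,y)$; the opposite sign gives an isomorphic Lie algebra. The finitely generated minimal subalgebras of $N$ present $L$ as an inverse limit of finite-dimensional nilpotent Lie algebras.

If $R$ has an augmentation with kernel $\bar R$, a \textbf{based homotopy} is a morphism $M\to R\otimes\Omega_1$ taking $M^{>0}$ into $\bar R\otimes\Omega_1$.

\begin{theorem}[{\cite[Sections 6 and 7]{BG}}]\label{Fact: minimal}
Every non-negatively graded CDGA with $H^0=k$ has a minimal model. If $M$ is minimal, a quasi-isomorphism $R\to R'$ of augmented CDGAs induces a bijection on based homotopy classes of morphisms from $M$. Based homotopic morphisms between minimal CDGAs agree on indecomposables, and a quasi-isomorphism between minimal CDGAs is an isomorphism.
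\end{theorem}

\begin{theorem}[{\cite[Proposition 13.16]{FHT}; see also \cite{AA}}]\label{Fact: Whitehead}
Let $Y$ be a simply-connected finite complex with Sullivan minimal model $M$ over $k$. For $\alpha\in\pi_m(Y)$ and $\beta\in\pi_n(Y)$, let $\langle-;\alpha,\beta\rangle$ be the functional on $\Lambda^2I^*(M)$ given by the graded symmetric product of $\langle-,\alpha\rangle$ and $\langle-,\beta\rangle$. Then
\[
\langle v,[\alpha,\beta]\rangle=\varepsilon_{m,n}\langle d_2v;\alpha,\beta\rangle\qquad\text{for all }v\in I^{m+n-1}(M),
\]
where the sign $\varepsilon_{m,n}$ depends only on $m$ and $n$.
\end{theorem}

The right-hand side, with this sign, is what is meant by the bracket dual to $d_2$.

\begin{theorem}[{\cite[Section 4]{Hinich}}]\label{Fact: rectification}
In characteristic zero, the forgetful functor from CDGAs to $E_\infty$-algebras is the right adjoint of a Quillen equivalence. In particular, its derived left adjoint, called \textbf{rectification}, preserves quasi-isomorphisms and takes a CDGA to a naturally quasi-isomorphic CDGA.
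\end{theorem}

\section{Pro-$p$ Groups and Nilpotent Spaces}

\begin{theorem}[{\cite[Chapter 1]{DDMS}}]\label{Fact: pro-p}
Let $\pi$ be a topologically finitely generated pro-$p$ group. Every homomorphism from $\pi$ to a profinite group is continuous (Serre). The subgroups $\Gamma^s\pi$ are closed, and their successive quotients are finitely generated $\ZZ_p$-modules.
\end{theorem}

\begin{theorem}[{\cite[Chapter I, \S2, no.~3]{Bourbaki}}]\label{Fact: TVS}
In a Hausdorff topological vector space over $\QQ_p$, every subspace of finite dimension $r$ is closed and linearly homeomorphic to $\QQ_p^r$.
\end{theorem}

For an abelian group $G$ and $n\geq1$, let $K(G,n)\to P\to K(G,n+1)$ be the standard simplicial path fibration. Here $P_m=S^n(\Delta^m;G)$, the $m$-simplices of the base are the cocycles in $S^{n+1}(\Delta^m;G)$, and the projection is the coboundary. All three spaces have a single simplex in each dimension $<n$.

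\begin{theorem}[{\cite[Section II.2]{HMR}, \cite[Theorem 3.2.2]{MP}}]\label{Fact: Postnikov}
A pointed connected nilpotent space $X$ is weakly equivalent to the limit of a tower $\dots\to X_1\to X_0=*$ in which $X_{j+1}\to X_j$ is a pullback of the standard fibration with fiber $K(G_j,n_j)$. The $n_j$ are nondecreasing and tend to infinity. The groups $G_j$ with $n_j=n$ are the successive quotients of the lower central series of $\pi_n(X)$ for the action of $\pi_1(X)$, and each $\pi_n(X_j)$ is the quotient of $\pi_n(X)$ by a term of this series.
\end{theorem}

The spaces $X_j$ are reduced Kan complexes. If $X$ is nilpotent $p$-complete finite type, every $G_j$ is a finitely generated $\ZZ_p$-module. For $n_j=1$ this is Theorem \ref{Fact: pro-p}. For $n_j\geq2$ it holds because $\pi_1(X)$ acts by additive, hence $\ZZ_p$-linear, maps, so that the series consists of submodules.

\begin{theorem}\label{Fact: EM}
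Let $G$ be a finitely generated $\ZZ_p$-module and let $n\geq1$. Each $H^j(K(G,n);\ZZ_p)$ is finitely generated, and $H^*_b(K(G,n))$ is the free graded commutative algebra on $\Hom_{\ZZ_p}(G,k)$ in degree $n$.
\end{theorem}

\begin{proof}
Write $G=G_0\otimes_{\ZZ}\ZZ_p$ with $G_0$ a finitely generated abelian group. The map $K(G_0,n)\to K(G,n)$ is an isomorphism on mod $p$ homology (\cite[Chapter VI]{BK}), and hence on cohomology with coefficients in $\ZZ/p^a$ and in $\ZZ_p$. By Serre's classical computation, the integral homology of $K(G_0,n)$ is finitely generated in each degree, and its rational cohomology is free on $\Hom(G_0,\QQ)$ in degree $n$ (see \cite[Section 15]{FHT}). The universal coefficient theorem gives the result.
\end{proof}

\end{document}
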